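\documentclass{elsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\In}{\mathcal{I}_n}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hspace*{\fill}$\square$}

\begin{document}

\begin{frontmatter}

\title{Optimal Convergence Rates of Multidimensional Consensus in Multi-Agent Systems With Switching Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how fast $n\geq3$ agents with states in $\R^d$ can approach consensus inside the convex hull of their initial states, when the topology switches arbitrarily among scrambling (non-split) graphs. The smallest worst-case disagreement after $t$ steps, over all protocols and for initial diameter one, is shown to lie between $1/9$ and $5$ times
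\[
2^{-t}\sqrt{\min\{d,\ \log_2 n,\ 2^t\}}.
\]
Hence the optimal rate is $1/2$ in every fixed dimension, and the optimal rate that holds uniformly in $n$ and $d$ is $1/\sqrt2$. The best previous rates were at least $3/4$ for every $d\geq3$, and $\sqrt{2/3}$ uniformly. The protocols use memory. They augment the state so that the system becomes a family of products of stochastic matrices, and they recover a point of the convex hull from the augmented state in a stable way. The same method shows that the optimal asymptotic rate is independent of $d$ in every network model, including asynchronous models with time-varying delays. Examples illustrate the results.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Reaching agreement over an unreliable network is a basic task in both distributed control and distributed computing. In robot rendezvous, sensor fusion and collaborative learning, the quantity to be agreed upon is a vector. The agreed value is then required to lie in the convex hull of the initial values, so that it satisfies every convex constraint that they satisfy. Since communication is costly, one wants to know how many exchanges of messages a given accuracy requires.

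The scalar problem is well understood. Dolev et al.\ \cite{dolev} introduced approximate agreement for systems with faults. In control theory, Jadbabaie et al.\ \cite{jlm} and Ren and Beard \cite{ren} proved convergence under switching topology by means of Wolfowitz's theorem on products of stochastic matrices \cite{wolfowitz}. Xiao and Wang \cite{xiao} treated asynchronous updates and time-varying delays. They augmented the state until the system became a product of stochastic matrices, and obtained contraction from blocks of the product that are scrambling. Charron-Bost et al.\ \cite{cfn15} showed that consensus under arbitrary switching is solvable exactly when every admissible graph has a spanning tree, and that any $n-1$ such graphs compose to a scrambling graph, in which every two agents have a common neighbor. Scrambling graphs, also called non-split graphs, are therefore the basic case. On them the midpoint rule halves the disagreement at each step \cite{cfn16}. F\"ugger, Nowak and Schwarz \cite{fns} proved that for $n\geq 3$ no protocol, even with unlimited memory, has a rate below $1/2$.

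In this paper, we find the optimal speed for vector states, a problem whose study in fault-tolerant systems goes back to Mendes et al.\ \cite{mendes}. Three difficulties separate it from the scalar problem:
\begin{enumerate}
\item For $d\geq3$, the midpoint rule applied to each coordinate leaves the convex hull;
\item The convex hulls seen by the agents intersect in pairs, but need not have a common point;
\item The known lower bound for unrestricted protocols is one-dimensional, and cannot detect any cost of the dimension.
\end{enumerate}

The closest earlier results are as follows. Charron-Bost et al.\ \cite{cfnmulti} obtained the rate $1/2$ for $d\leq2$ and, with the Centroid algorithm, the rate $d/(d+1)$ in general. F\"ugger and Nowak \cite{fn} gave the first rate independent of $d$, namely $\sqrt{7/8}$, with the MidExtremes algorithm. Melnyk \cite{melnyk} reached $1/\sqrt2$ with the BallMidpoint algorithm in fault-tolerant models where all local hulls have a common point. She asked about the gap between $1/2$ and $1/\sqrt2$ in those models, and about the extension to dynamic networks. For scrambling graphs, Aab, Melnyk and Schmid \cite{ams} recently proved the rate $\sqrt{2d/(3d+1)}$, which tends to $\sqrt{2/3}$. They also proved lower bounds for protocols that are memoryless, anonymous and coordinate-free: $2/3$ for $d\geq8$ and $n\geq241$, and $\sqrt{d/(2(d+1))}$ for an unbounded number of agents. For unrestricted protocols and $d\geq3$, the optimal rate was thus only known to lie between $1/2$ and $\min\{d/(d+1),\sqrt{2d/(3d+1)}\}$, a number that is at least $3/4$.

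We close this gap, and we determine the optimal disagreement up to an absolute constant for all $n\geq3$, $d$ and $t$ (Theorem \ref{thm:main}). The rate $1/2$ is attained in every dimension by an anonymous, coordinate-free protocol. In view of \cite{ams}, memory therefore gives a strict improvement. The dimension does have a cost, but this is an additive number of steps, which we determine to within seven. We also show that in any network model, with or without delays, a scalar protocol can be converted into a vector protocol with the same asymptotic rate (Theorem \ref{thm:transfer}).

Our method resembles that of Xiao and Wang \cite{xiao} in involving augmentation and scrambling, with a different augmentation. Their augmented state is indexed by past times, and ours is indexed by test functions on $\R^d$. Agents holding states richer than a point appear also in the convex consensus of Tseng and Vaidya \cite{tseng}. To return from the augmented state to a point, we adapt two tools of convex analysis. One is the Steiner point, whose Lipschitz constant is of order $\sqrt d$ \cite{py}. Its functional form, and bounds of order $\sqrt{\log n}$ for it, were used in online optimization \cite{bubeck,sellke}. The other is a regularization in the spirit of Lasry and Lions \cite{ll}. The lower bound combines the deaf-agent argument of \cite{fns} with a new family of executions indexed by a hypercube, and ends with an averaging step in the manner of Enflo \cite{enflo}.

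Section 2 fixes the notation, and Section 3 formulates the problem and the protocols. The convergence results are stated in Section 4 and proved in Section 5. Section 6 contains examples, and Section 7 concludes the paper.

\section{Preliminaries}

Let $\In=\{1,\dots,n\}$, where $n\geq2$. The space $\R^d$ carries the inner product $\ip{\cdot}{\cdot}$ and the Euclidean norm $|\cdot|$. The convex hull of $K$ is $\conv K$, and the indicator function of a set $U$ is $\one_U$. For $x=(x_1,\dots,x_n)$ with $x_i\in\R^d$, let $\Delta(x)=\max_{i,j}|x_i-x_j|$. For a function $g:\R^d\to\R$ and a finite set $X$, let $\osc_Xg=\max_Xg-\min_Xg$. Throughout the paper,
\[
\kappa=\min\{d,\log_2n\}.
\]

All graphs are directed, have vertex set $\In$, and have a self-loop at each vertex. If $(j,i)$ is an edge, we say that $j$ is a \emph{neighbor} of $i$, or that $i$ \emph{hears} $j$. A graph \emph{has a spanning tree} if some vertex, called a root, has a path to every vertex. A graph is \emph{scrambling} if every two vertices have a common neighbor. Equivalently, a stochastic matrix whose $(i,j)$ entry is positive exactly when $i$ hears $j$ is a scrambling matrix in the sense of \cite{wolfowitz}.

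The augmented states will be objects of the following kind.

\begin{definition}[Means]
Let $K\subset\R^d$ be finite and nonempty. A \emph{mean on $K$} is a map $M$ that assigns a real number to each function $g:\R^d\to\R$, such that $M(0)=0$ and
\begin{equation}\label{eq:mean}
M(g)-M(h)\leq\max_{z\in K}\,(g(z)-h(z))\quad\mbox{for all }g,h.
\end{equation}
Two means $M,M'$ on subsets of a finite set $X$ are \emph{$\delta$-close on $X$} if $|M(g)-M'(g)|\leq\delta\osc_Xg$ for all $g$.
\end{definition}

A mean need not be linear or convex. By (\ref{eq:mean}), the value $M(g)$ depends only on the restriction of $g$ to $K$, it is monotone in $g$, and $M(g+c)=M(g)+c$ for every constant $c$.

\section{Problem Formulation}

Agent $i\in\In$ has an initial value $x_i\in\R^d$, and we write $X=\{x_1,\dots,x_n\}$. After step $t$ it produces an output $y_i(t)\in\R^d$. The number $\Delta(y(t))$ is called the \emph{disagreement}.

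\subsection{The Model}

A \emph{communication pattern} assigns to each agent $i$ and each step $t\geq1$ a set $\N_i(t)\subset\In\times\{0,\dots,t-1\}$ that contains $(i,t-1)$. If $(j,t')\in\N_i(t)$, then at step $t$ agent $i$ receives the memory that agent $j$ had at time $t'$. A pattern and an initial state $x$ form an \emph{execution}. Everything that agent $i$ can know at time $t$ is recorded in its \emph{view},
\[
V_i(0)=(i,0,x_i),\qquad V_i(t)=\big(i,\,t,\,\{V_j(t'):(j,t')\in\N_i(t)\}\big).
\]
Let $K_i(t)\subset X$ be the set of initial values that occur in $V_i(t)$. It contains $x_i$.

The output of any deterministic algorithm is a function of the view. Conversely, any function of the view can be computed if the agents forward their views. We therefore define a \emph{protocol} to be a map $P$ from views to $\R^d$, and put $y_i(t)=P(V_i(t))$. Memory, message size and local computation are not restricted.

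A \emph{network model} $\M$ is a nonempty set of patterns. A protocol is \emph{valid} if $y_i(t)\in\conv X$ for all $i$ and $t$, in every execution with a pattern in $\M$.

\begin{proposition}\label{prop:local}
A valid protocol satisfies $y_i(t)\in\conv K_i(t)$.
\end{proposition}

Proof: Give the initial value $x_i$ to every agent that does not occur in $V_i(t)$. The view $V_i(t)$ is unchanged, and the set of initial values becomes $K_i(t)$.\eop

\begin{definition}[Optimal disagreement]
$E(\M,d,t)$ is the infimum, over all valid protocols in $\R^d$, of the supremum of $\Delta(y(t))$ over all executions with a pattern in $\M$ and $\Delta(x)\leq1$.
\end{definition}

\subsection{Communication Topology}

The \emph{graph of step $t$} has the edge $(j,i)$ if $(j,t')\in\N_i(t)$ for some $t'$. A pattern is \emph{delay-free} if always $t'=t-1$. Such a pattern is just a sequence of graphs, and we then regard $\N_i(t)$ as the set of neighbors of $i$. Two models are of particular interest:

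\noindent $\M_s$: all delay-free patterns whose graphs are scrambling;

\noindent $\M_c$: all delay-free patterns in which, at each step, some agent is heard by all agents.

Clearly $\M_c\subset\M_s$. The model $\M_s$ is the non-split model of \cite{ams,fn,fns}.

\subsection{The Protocols}

For a delay-free pattern, the augmented state of agent $i$ is the functional $M_i^t$ defined by
\begin{equation}\label{eq:aug}
M_i^0(g)=g(x_i),\qquad
M_i^t(g)=\frac12\Big(\max_{j\in\N_i(t)}M_j^{t-1}(g)+\min_{j\in\N_i(t)}M_j^{t-1}(g)\Big).
\end{equation}
Thus the scalar midpoint rule is run on the values $g(x_1),\dots,g(x_n)$, for all $g$ at once. For each $g$ we have
\[
[M_1^t(g),\dots,M_n^t(g)]^T=A_t(g)\cdots A_1(g)\,[g(x_1),\dots,g(x_n)]^T,
\]
where $A_k(g)$ is a stochastic matrix supported on the graph of step $k$. The functional $M_i^t$ is determined by $V_i(t)$, and Lemma \ref{lem:aug} will show that it is a mean on $K_i(t)$.

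We use three rules for turning a mean $M$ into a point.

\emph{The cumulative rule.} Let $\preceq$ be the lexicographic order on $\R^d$, and put
\begin{equation}\label{eq:C}
C(M)=\sum_{z}\Big(M(\one_{\{w:\,w\preceq z\}})-M(\one_{\{w:\,w\prec z\}})\Big)\,z .
\end{equation}
For a mean on $K$, only the points $z\in K$ contribute to the sum.

\emph{The Steiner rule.} Let $\theta$ be a standard Gaussian vector in $\R^d$, and put
\begin{equation}\label{eq:S}
S(M)=\Ex\big[\theta\,M(\ip{\theta}{\cdot})\big].
\end{equation}

\emph{The quadratic rule.} Let $\Phi(w)=M(|\cdot-\,w|^2)$, and put
\begin{equation}\label{eq:Q}
\Psi(y)=\inf_{\xi}\ \Ex\Big[\Phi(y+\xi)-\frac12|\xi|^2\Big],\qquad Q(M)=\arg\min_{y\in\R^d}\Psi(y).
\end{equation}
The infimum is over random vectors $\xi$ that take finitely many values and satisfy $\Ex\xi=0$. Lemma \ref{lem:Q} will show that the minimizer exists and is unique.

The cumulative, Steiner and quadratic \emph{protocols} output $C(M_i^t)$, $S(M_i^t)$ and $Q(M_i^t)$, respectively. The outputs are not fed back into (\ref{eq:aug}).

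\begin{remark}
None of these protocols uses the labels of the agents or the value of $n$. Since $M_i^t(\lambda g)=\lambda M_i^t(g)$ for $\lambda>0$, the Steiner and quadratic protocols commute with translations, scalings and orthogonal maps. They are thus anonymous and coordinate-free. The functional $M_i^t$ has a finite description, namely the view, which can be stored as an acyclic graph with at most $n(t+1)$ nodes. The cumulative protocol needs less. Each agent keeps a probability distribution on at most $n$ points, with weights that are multiples of $2^{-t}$, and applies the midpoint rule pointwise to the distribution functions that it receives.
\end{remark}

\section{Convergence Results}

We begin with the performance of the three protocols, pass to general network models, and then state the main result. The proofs of the theorems are postponed to Section 5.

\subsection{The Scrambling Case}

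\begin{theorem}\label{thm:upper}
The three protocols are valid in $\M_s$ and satisfy $\Delta(y(t))\leq\beta(t)\Delta(x)$, where
\[
\beta(t)=\left\{\begin{array}{ll}
(n-1)\,2^{-t} & \mbox{for the cumulative protocol;}\\[2pt]
\sqrt{\min\{d,\,6\log_2n\}}\;2^{-t} & \mbox{for the Steiner protocol;}\\[2pt]
\sqrt{18}\;2^{-t/2} & \mbox{for the quadratic protocol.}
\end{array}\right.
\]
More generally, consider two executions with the same initial state and the same graphs at steps $1,\dots,t$. Any two outputs produced in them at times not less than $t$ are within distance $\beta(t)\Delta(x)$ of each other.
\end{theorem}

By the second statement, the outputs converge to a common limit in $\conv X$, and the set of limits that are still reachable after $t$ steps has diameter at most $\beta(t)\Delta(x)$. The contraction rate of \cite{fns} is the worst-case upper limit of the $t$th root of this diameter. By \cite[Theorem 2]{fns}, it is at least $1/2$ for every protocol in $\M_s$ when $n\geq3$. We obtain the following.

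\begin{corollary}
For all $n\geq3$ and $d\geq1$, the optimal contraction rate of asymptotic consensus in non-split networks is exactly $1/2$.
\end{corollary}

\subsection{General Topologies and Time-Delays}

The midpoint rule in (\ref{eq:aug}) can be replaced by an arbitrary scalar protocol. This gives a reduction of the vector problem to the scalar one.

\begin{theorem}\label{thm:transfer}
Let $\M$ be any network model, and let $E_1=E(\M,1,t)$. Then for every $d$,
\[
E_1\ \leq\ E(\M,d,t)\ \leq\ 5\min\big\{\sqrt\kappa\,E_1,\ \sqrt{E_1}\big\}.
\]
In particular, $\limsup_{t\to\infty}E(\M,d,t)^{1/t}$ does not depend on $d$.
\end{theorem}

As an application, consider the following discrete-time counterparts of the assumptions in \cite{xiao}, where $\tau\geq0$ and $B\geq1$ are integers:

\noindent (A1) If $(j,t')\in\N_i(t)$, then $t'\geq t-1-\tau$;

\noindent (A2) The union of the graphs of any $B$ consecutive steps has a spanning tree.

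Agents may receive nothing from others at some steps, and the delays may vary with the link and with time. The agents do know the step number.

\begin{corollary}
Suppose that every pattern in $\M$ satisfies (A1) and (A2). Let $L=(n-1)(B+\tau)$ and $\delta=2^{-\lfloor t/L\rfloor}$. Then $E(\M,d,t)\leq5\min\{\sqrt\kappa\,\delta,\sqrt\delta\}$.
\end{corollary}

Proof: We first check that blocks of length $L$ are scrambling, by the standard argument (compare \cite{cfn15}). Let $(j,i)$ be an edge at one of the steps $u+\tau+1,\dots,u+\tau+B$. By (A1), $V_j(u)$ occurs in $V_i(u+\tau+B)$.

Fix agents $p,q$ and a time $u\geq L$. For $0\leq k\leq n-1$, let $R_p(k)$ be the set of agents whose view at time $u-k(B+\tau)$ occurs in $V_p(u)$, and define $R_q(k)$ likewise. These sets are nonempty and increase with $k$. Suppose that $k<n-1$ and that $R_p(k)$ and $R_q(k)$ are disjoint. Then one of them does not contain the root given by (A2) for the $B$ steps ending at time $u-k(B+\tau)$. An edge of the union graph enters that set, so it gains an element when $k$ increases by one. If the sets were still disjoint for $k=n-1$, they would have at least $n+1$ elements in total, which is impossible.

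Now let each agent update a scalar value at the times $u=L,2L,\dots$, by applying the midpoint rule to the values at time $u-L$ of the agents in its set $R_p(n-1)$. By Lemma \ref{lem:aug} below, each update halves the bound on the disagreement. Hence $E(\M,1,t)\leq\delta$, and Theorem \ref{thm:transfer} applies.\eop

\subsection{The Optimal Disagreement}

The main result of this paper says that the better of the Steiner and quadratic protocols is optimal up to a constant factor, for all values of the parameters.

\begin{theorem}\label{thm:main}
Let $n\geq3$, $d\geq1$, $t\geq0$ and $\mu=\min\{d,\log_2n,2^t\}$. Then
\[
\frac19\,2^{-t}\sqrt\mu\ \leq\ E(\M_c,d,t)\ \leq\ E(\M_s,d,t)\ \leq\ 5\cdot2^{-t}\sqrt\mu .
\]
In particular, $\lim_{t\to\infty}\big(\sup_{n\geq3,\,d\geq1}E(\M_s,d,t)\big)^{1/t}=1/\sqrt2$.
\end{theorem}

\begin{corollary}
Let $n\geq3$ and $0<\varepsilon<1$. Let $T$ be the least $t$ for which some valid protocol in $\M_s$ guarantees $\Delta(y(t))\leq\varepsilon$ whenever $\Delta(x)\leq1$. Then $|T-T^*|<7$, where
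\[
T^*=\log_2\frac1\varepsilon+\frac12\log_2\min\Big\{d,\ \log_2n,\ \frac1{\varepsilon^2}\Big\}.
\]
\end{corollary}

Proof: We have $2^{-t}\sqrt\mu=\min\{\sqrt\kappa\,2^{-t},2^{-t/2}\}$ and $T^*=\min\{\log_2(\sqrt\kappa/\varepsilon),\,2\log_2(1/\varepsilon)\}$. Theorem \ref{thm:upper} gives $T\leq\lceil T^*+2\log_25\rceil$, and Theorem \ref{thm:main} gives $T\geq T^*-2\log_29$.\eop

\begin{remark}
The symmetry arguments of \cite{ams} do not apply to Theorem \ref{thm:main}, because our agents may use labels, coordinates and memory. Randomization does not help either. Suppose that a protocol uses random bits that are independent of the execution, and is valid almost surely. Its expected output is a function of the view, and defines a valid deterministic protocol. By Jensen's inequality, the disagreement of this protocol is at most the expected disagreement of the randomized one. The lower bound therefore holds for the expected disagreement.
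\end{remark}

\section{Technical Proof}

We first show that the augmented states of different agents become close. We then show that each of the three rules maps close means to close points of the convex hull. The lower bound comes last.

\begin{lemma}\label{lem:aug}
For every delay-free pattern, $M_i^t$ is a mean on $K_i(t)$. If the graph of step $t$ is scrambling, then for every $g$ the length of the interval
\[
J_t(g)=\big[\min_iM_i^t(g),\ \max_iM_i^t(g)\big]
\]
is at most half the length of $J_{t-1}(g)$. Moreover, $J_t(g)\subset J_{t-1}(g)$.
\end{lemma}

Proof: The first claim is clear for $t=0$. Let $c=\max_{K_i(t)}(g-h)$. For $j\in\N_i(t)$ we have $K_j(t-1)\subset K_i(t)$, so $M_j^{t-1}(g)\leq M_j^{t-1}(h)+c$ by induction. This inequality passes to the maximum and the minimum over $j$, and hence to $M_i^t$. Also $M_i^t(0)=0$.

Let $J_{t-1}(g)=[a,b]$. The inclusion $J_t(g)\subset[a,b]$ is immediate from (\ref{eq:aug}). If $k$ is a common neighbor of $i$ and $j$ at step $t$, then
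\[
M_i^t(g)\leq\tfrac12\big(b+M_k^{t-1}(g)\big),\qquad M_j^t(g)\geq\tfrac12\big(a+M_k^{t-1}(g)\big).
\]
Hence $M_i^t(g)-M_j^t(g)\leq(b-a)/2$.\eop

In the next three lemmas, $X\subset\R^d$ has at most $n$ points and has diameter $D$. The means $M$ and $M'$ are means on subsets $K$ and $K'$ of $X$, and they are $\delta$-close on $X$.

\begin{lemma}\label{lem:C}
$C(M)\in\conv K$, and $|C(M)-C(M')|\leq(n-1)\,\delta D$.
\end{lemma}

Proof: List $X$ as $z_1\prec\dots\prec z_q$. Put $c_0=0$ and $c_\ell=M(\one_{\{w:\,w\preceq z_\ell\}})$, so that $c_q=1$. The coefficient of $z_\ell$ in (\ref{eq:C}) is $c_\ell-c_{\ell-1}$. It is nonnegative by monotonicity, and it vanishes if $z_\ell\notin K$. These coefficients sum to $1$, which proves the first claim. Summation by parts gives
\[
C(M)=z_q+\sum_{\ell=1}^{q-1}c_\ell\,(z_\ell-z_{\ell+1}).
\]
Replacing $M$ by $M'$ changes each $c_\ell$ by at most $\delta$, and the second claim follows.\eop

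\begin{lemma}\label{lem:S}
$S(M)\in\conv K$, and $|S(M)-S(M')|\leq\sqrt{\min\{d,6\log_2n\}}\;\delta D$.
\end{lemma}

Proof: Let $f(\theta)=M(\ip{\theta}{\cdot})$. By (\ref{eq:mean}), $f$ is Lipschitz, so the expectation (\ref{eq:S}) exists. Fix a unit vector $e$ and write $\theta=\eta e+\theta'$, where $\theta'$ is orthogonal to $e$. Then $\eta$ is a standard normal variable independent of $\theta'$. By the symmetry of $\eta$, and then by (\ref{eq:mean}),
\begin{align*}
\ip{e}{S(M)}&=\tfrac12\,\Ex\Big[|\eta|\,\big(f(\theta'+|\eta|e)-f(\theta'-|\eta|e)\big)\Big]\\
&\leq\tfrac12\,\Ex\Big[|\eta|\cdot2|\eta|\max_{z\in K}\ip{e}{z}\Big]=\max_{z\in K}\ip{e}{z}.
\end{align*}
Since $e$ is arbitrary, $S(M)\in\conv K$ by Lemma \ref{lem:convex}(a).

Let $\omega(\theta)=\osc_X\ip{\theta}{\cdot}$. By closeness and the Cauchy--Schwarz inequality,
\[
\ip{e}{S(M)-S(M')}\leq\delta\,\Ex\big[|\eta|\,\omega(\theta)\big]\leq\delta\,\big(\Ex\,\omega(\theta)^2\big)^{1/2}.
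\]
The second claim now follows from Lemma \ref{lem:gauss}.\eop

The constant in Lemma \ref{lem:S} grows with $\kappa$. The next lemma removes this growth at the price of a square root. The function $\Phi$ need not be convex, so its minimizers need not be stable. For this reason (\ref{eq:Q}) first replaces $\Phi$ by a strongly convex function.

\begin{lemma}\label{lem:Q}
$Q(M)$ is well defined, $Q(M)\in\conv K$, and $|Q(M)-Q(M')|\leq\sqrt{18\,\delta}\;D$.
\end{lemma}

Proof: We proceed in four steps.

1) \emph{Only small $\xi$ matter.} For all $z,y,\xi$,
\begin{equation}\label{eq:expand}
|z-y-\xi|^2=|z-y|^2-2\ip{z-y}{\xi}+|\xi|^2 .
\end{equation}
Let $r\geq\max_{z\in K}|z-y|$. By (\ref{eq:expand}) and (\ref{eq:mean}), $\Phi(y+\xi)\geq\Phi(y)-2r|\xi|+|\xi|^2$. Writing $\sigma^2=\Ex|\xi|^2$, we obtain
\[
\Ex\Big[\Phi(y+\xi)-\frac12|\xi|^2\Big]\geq\Phi(y)-2r\sigma+\frac12\sigma^2 .
\]
The choice $\xi=0$ gives the value $\Phi(y)$. Hence $\Psi(y)$ is finite, and the infimum in (\ref{eq:Q}) is unchanged if it is restricted to $\sigma\leq4r$.

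2) \emph{Strong convexity.} Put $W=y+\xi$. Since $\Ex|\xi|^2=\Ex|W|^2-|y|^2$,
\[
\Psi(y)-\frac12|y|^2=\inf\Big\{\Ex\Big[\Phi(W)-\frac12|W|^2\Big]:\ \Ex W=y\Big\},
\]
where $W$ takes finitely many values. Both the objective and the constraint are linear in the distribution of $W$. Mixing distributions therefore shows that the right-hand side is convex in $y$. By Lemma \ref{lem:convex}(c), $\Psi$ has a unique minimizer $Q(M)$, and
\begin{equation}\label{eq:growth}
\Psi(y)\geq\Psi(Q(M))+\frac12|y-Q(M)|^2\quad\mbox{for all }y.
\end{equation}

3) \emph{Validity.} Let $y=Q(M)$, let $p$ be the point of $\conv K$ nearest to $y$, and let $u=y-p$. By Lemma \ref{lem:convex}(b), $\ip{z-p}{u}\leq0$ for $z\in K$. For such $z$,
\begin{align*}
|z-y-\xi|^2&=|z-p-\xi|^2-2\ip{z-p-\xi}{u}+|u|^2\\
&\geq|z-p-\xi|^2+2\ip{\xi}{u}+|u|^2 .
\end{align*}
By (\ref{eq:mean}), $\Phi(y+\xi)\geq\Phi(p+\xi)+2\ip{\xi}{u}+|u|^2$. Since $\Ex\xi=0$, it follows that $\Psi(y)\geq\Psi(p)+|u|^2$. As $y$ is the minimizer, $u=0$.

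4) \emph{Stability.} Let $\Phi',\Psi'$ be the functions associated with $M'$, and let $y\in\conv X$. Then $|z-y|\leq D$ for all $z\in X$, so (\ref{eq:expand}) gives
\[
\osc_X|\cdot-\,y-\xi|^2\leq D^2+2D|\xi|.
\]
Hence $|\Phi(y+\xi)-\Phi'(y+\xi)|\leq\delta(D^2+2D|\xi|)$. By step 1) with $r=D$, both infima may be restricted to $\sigma\leq4D$, and then $\Ex|\xi|\leq4D$. Therefore
\[
|\Psi(y)-\Psi'(y)|\leq9\,\delta D^2\quad\mbox{for all }y\in\conv X.
\]
By step 3), this applies to $y=Q(M)$ and to $y'=Q(M')$. Adding (\ref{eq:growth}) and the same inequality for $\Psi'$, we get
\[
|y-y'|^2\leq\big(\Psi(y')-\Psi'(y')\big)+\big(\Psi'(y)-\Psi(y)\big)\leq18\,\delta D^2 ,
\]
as required.\eop

\emph{Proof of Theorem \ref{thm:upper}:} By Lemma \ref{lem:aug}, each $M_i^t$ is a mean on a subset of $X$, so validity follows from Lemmas \ref{lem:C}--\ref{lem:Q}. The two executions have the same interval $J_t(g)$, and its length is at most $2^{-t}\osc_Xg$. In both executions, every value $M_i^{t'}(g)$ with $t'\geq t$ lies in this interval. Any two of these means are therefore $2^{-t}$-close on $X$. Apply Lemmas \ref{lem:C}--\ref{lem:Q} with $\delta=2^{-t}$ and $D=\Delta(x)$.\eop

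\emph{Proof of Theorem \ref{thm:transfer}:} If the initial values lie on a coordinate axis, so do the outputs of a valid protocol. This gives $E_1\leq E(\M,d,t)$.

For the other inequality, let $\delta>E_1$, and let $P$ be a valid scalar protocol whose disagreement at time $t$ is at most $\delta$ whenever $\Delta(x)\leq1$. We do not assume that $P$ is monotone, so we first construct means from it.

Let $V$ be a view with initial values in $\R^d$, and let $K$ be the set of these values. For $U\subset\R^d$, let $V^U$ be obtained from $V$ by replacing each initial value $z$ by $\one_U(z)$. This is the view of the same agent under the same pattern, with the scalar initial values $\one_U(x_j)$. Define
\[
c_V(U)=\max_{U'\subset U}P(V^{U'}).
\]
The maximum is over finitely many values. The function $c_V$ takes values in $[0,1]$, is monotone in $U$, and depends only on $U\cap K$. By Proposition \ref{prop:local}, it equals $0$ if $U\cap K=\emptyset$ and equals $1$ if $K\subset U$. Now take the Choquet integral \cite{choquet}
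\[
M_V(g)=b+\int_b^\infty c_V(\{z:g(z)>s\})\,ds,\qquad b\leq\min_Kg .
\]
The integrand equals $1$ for $s<\min_Kg$ and $0$ for $s\geq\max_Kg$. Thus $M_V(g)$ is finite and independent of $b$, and $M_V(0)=0$. If $g\leq h+c$ on $K$, then $\{g>s\}\cap K\subset\{h>s-c\}$, and so $M_V(g)\leq M_V(h)+c$. Hence $M_V$ is a mean on $K$.

Let $V$ and $V'$ be the views of two agents at time $t$ in one execution. For every $U'$, the views $V^{U'}$ and $V'^{\,U'}$ belong to one scalar execution with initial values in $\{0,1\}$. Hence $|P(V^{U'})-P(V'^{\,U'})|\leq\delta$, and consequently $|c_V-c_{V'}|\leq\delta$. Choose $b=\min_Xg$ in both integrals. The integrands vanish for $s\geq\max_Xg$, so $M_V$ and $M_{V'}$ are $\delta$-close on $X$.

By Lemmas \ref{lem:S} and \ref{lem:Q}, the protocols $V\mapsto S(M_V)$ and $V\mapsto Q(M_V)$ are valid. When $\Delta(x)\leq 1$, their disagreements at time $t$ are at most $\sqrt{6\kappa}\,\delta$ and $\sqrt{18\delta}$, respectively. Letting $\delta$ decrease to $E_1$ completes the proof.\eop

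We turn to the lower bound. For the next two lemmas, fix $n\geq3$, a time $t$, and a valid protocol $P$ in $\R^d$. Suppose that $\Delta(y(t))\leq\varepsilon$ in every execution of $\M_c$ with $\Delta(x)\leq1$. Only the first $t$ steps matter, and any steps that we leave unspecified use the complete graph.

Let $H_p$ be the graph in which $p$ hears only itself and every other agent hears all agents. Agent $p$ is heard by all, so $H_p$ is allowed in $\M_c$. For a view $V$ of an agent at time $k\leq t$, let $F(V)$ be the output of that agent at time $t$ if it hears only itself at steps $k+1,\dots,t$. This output depends only on $V$. The next lemma is a finite-time form of the argument in \cite{fns}.

\begin{lemma}\label{lem:solo}
In every execution of $\M_c$ with $\Delta(x)\leq1$, for all $k\leq t$ and all agents $p,q$,
\[
|F(V_p(k))-F(V_q(k))|\leq2^{t-k}\varepsilon .
\]
\end{lemma}

Proof: We use downward induction on $k$. For $k=t$, this is the assumption on $P$. Let $k<t$ and $p\neq q$, and choose a third agent $r$. Consider the two executions obtained by using $H_p$ or $H_q$ at step $k+1$. Agent $r$ hears all agents in both, so it has the same view $W$ at time $k+1$.

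In the first execution, $F(V_p(k+1))=F(V_p(k))$. The induction hypothesis then gives $|F(V_p(k))-F(W)|\leq2^{t-k-1}\varepsilon$. The second execution gives the same bound for $q$, and the triangle inequality finishes the proof.\eop

The next lemma places the agents on the vertices of a hypercube. Each vertex receives a view that contains only nearby vertices, and yet the views of any two adjacent vertices occur together in one execution.

\begin{lemma}\label{lem:cube}
Let $m\geq1$ and $s\geq0$ be integers with $m\leq d$, $2^m\leq n$ and $s\leq t$. Then
\[
\varepsilon\geq2^{s-t}\,\frac{m-2^{s+1}+2}{m^{3/2}} .
\]
\end{lemma}

Proof: Let $\Omega=\{-1,1\}^m$, regarded as a subset of the first $m$ coordinates of $\R^d$, and let $h$ be the Hamming distance on $\Omega$. Identify $2^m$ of the agents with the points of $\Omega$. Give agent $a\in\Omega$ the initial value $x_a=a/(2\sqrt m)$, and give any remaining agents one of these values. Then $\Delta(x)=1$.

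Put $r_k=2^{s-k}$ for $0\leq k\leq s$. For $b\in\Omega$ and $1\leq k\leq s$, define
\[
W_b(0)=(b,0,x_b),\qquad W_b(k)=\big(b,\,k,\,\{W_c(k-1):c\in\Omega,\ h(b,c)\leq r_k\}\big).
\]

We claim that whenever $h(a,a')=1$, there is an execution of $\M_c$ in which $V_a(s)=W_a(s)$ and $V_{a'}(s)=W_{a'}(s)$. Let
\[
U_k=\big\{b\in\Omega:\ \min\{h(b,a),h(b,a')\}\leq r_k-1\big\},\qquad 0\leq k\leq s.
\]
At step $k$, where $1\leq k\leq s$, let each $b\in U_k$ hear exactly the agents $c\in\Omega$ with $h(b,c)\leq r_k$. Let every agent outside $U_k$ hear all agents. Each agent hears itself. Every $b\in U_k$ satisfies $h(b,a)\leq r_k$, so $a$ is heard by all agents, and the pattern belongs to $\M_c$.

If $b\in U_k$ hears $c$, then $c$ is within distance $2r_k-1=r_{k-1}-1$ of $\{a,a'\}$, that is, $c\in U_{k-1}$. By induction on $k$, it follows that $V_b(k)=W_b(k)$ for all $b\in U_k$. Since $U_s=\{a,a'\}$, the claim is proved.

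Define $f(a)=F(W_a(s))$. The point $f(a)$ depends on $a$ alone, and not on the choice of $a'$. By the claim and Lemma \ref{lem:solo},
\begin{equation}\label{eq:edge}
|f(a)-f(a')|\leq2^{t-s}\varepsilon\quad\mbox{whenever }h(a,a')=1.
\end{equation}

Next, continue the above execution with the graph $H_a$ at steps $s+1,\dots,t$. Then $f(a)$ is the output of $a$ at time $t$. The view of $a$ contains only values $x_b$ with $h(a,b)\leq r_1+\dots+r_s=2^s-1$. Since $\ip{a}{b}=m-2h(a,b)$, Proposition \ref{prop:local} yields
\begin{equation}\label{eq:corr}
\ip{a}{f(a)}\geq\frac{m-2^{s+1}+2}{2\sqrt m}\quad\mbox{for all }a\in\Omega.
\end{equation}

Finally, let $a$ be uniformly distributed on $\Omega$, and let $a^\ell$ be $a$ with its $\ell$th sign reversed. Since $a^\ell$ is also uniform, (\ref{eq:edge}) gives
\[
\Ex\ip{a}{f(a)}=\sum_{\ell=1}^m\frac12\,\Ex\big[a_\ell\,(f_\ell(a)-f_\ell(a^\ell))\big]\leq\frac m2\,2^{t-s}\varepsilon .
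\]
Comparing this with (\ref{eq:corr}) proves the lemma.\eop

\emph{Proof of Theorem \ref{thm:main}:} The middle inequality holds because $\M_c\subset\M_s$. By Theorem \ref{thm:upper},
\[
E(\M_s,d,t)\leq\min\big\{\sqrt{6\kappa}\;2^{-t},\ \sqrt{18}\;2^{-t/2}\big\}\leq5\cdot2^{-t}\sqrt\mu .
\]

For the lower bound, let $P$ and $\varepsilon$ be as above. If $\mu<3$, then Lemma \ref{lem:cube} with $m=1$ and $s=0$ gives $\varepsilon\geq2^{-t}\geq2^{-t}\sqrt\mu/9$.

If $\mu\geq3$, take $m=\lfloor\mu\rfloor$ and $s=\lfloor\log_2(\mu/3)\rfloor$. Then $m\leq d$, $2^m\leq n$ and $0\leq s\leq t$. The ratio $u=2^s/\mu$ lies in $(1/6,1/3]$, and on this interval $u(1-2u)\geq1/9$. Since $\mu-1<m\leq\mu$, Lemma \ref{lem:cube} gives
\[
\varepsilon\geq2^{-t}\,\frac{2^s(\mu-2^{s+1})}{\mu^{3/2}}=2^{-t}\sqrt\mu\;u(1-2u)\geq\frac19\,2^{-t}\sqrt\mu .
\]
The last statement of the theorem follows because the supremum of $\mu$ over $n$ and $d$ is $2^t$.\eop

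\section{Examples}

The examples below show how the rules operate, how the guarantees compare, and where the Euclidean norm is needed.

\begin{example}[Three agents in $\R^3$]
Let $x_i=e_i$ be the standard basis vectors. At step $1$, let agent $1$ hear only itself, agent $2$ hear agents $1$ and $2$, and agent $3$ hear all agents. The coordinatewise midpoint rule sends agent $3$ to $(1/2,1/2,1/2)$, which lies outside $\conv X$.

By validity and symmetry, the Steiner and quadratic protocols both output $e_1$, $(e_1+e_2)/2$ and $(e_1+e_2+e_3)/3$. For the cumulative protocol, the order is $e_3\prec e_2\prec e_1$. The pairs $(c_1,c_2)$ of Lemma \ref{lem:C} are initially $(0,0)$, $(0,1)$ and $(1,1)$, and they become $(0,0)$, $(0,1/2)$ and $(1/2,1/2)$. The outputs are $e_1$, $(e_1+e_2)/2$ and $(e_1+e_3)/2$.
\end{example}

\begin{example}[Guaranteed numbers of steps]
The table lists, for arbitrary $n$, the first step at which each proved bound falls below $10^{-6}$ in $\M_s$. The entries are evaluated from the formulas and are not simulation results. The bound for BallMidpoint concerns the radius of the smallest enclosing ball, and the others concern the diameter.
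\begin{center}
\begin{tabular}{lccc}
\hline
Protocol & $d=3$ & $d=100$ & all $d$\\
\hline
Centroid \cite{cfnmulti} & 49 & 1389 & --\\
MidExtremes \cite{fn} & 207 & 207 & 207\\
BallMidpoint \cite{ams} & 55 & 68 & 69\\
Steiner protocol & 21 & 24 & --\\
Quadratic protocol & 45 & 45 & 45\\
\hline
\end{tabular}
\end{center}
For $n\leq1024$, the Steiner protocol needs at most $23$ steps in every dimension. For $n\geq3$, no protocol can guarantee this accuracy in fewer than $20$ steps.
\end{example}

\begin{example}[Counterexample for the maximum norm]
Measure all distances in the maximum norm, and keep the requirement $y_i(t)\in\conv X$. Repeat the proof of Lemma \ref{lem:cube} with $x_a=a/2$, $s=t$, $d=m\geq2$ and $n=2^m$. The initial diameter is again $1$, and the right-hand side of (\ref{eq:corr}) becomes $(m-2^{t+1}+2)/2$. The last step of that proof bounds one coordinate at a time, so it remains correct and gives
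\[
\varepsilon\geq1-\frac{2^{t+1}-2}{m}.
\]
This tends to $1$ as $m\to\infty$. In the maximum norm, therefore, no fixed number of steps guarantees any contraction uniformly in $n$ and $d$.
\end{example}

\section{Conclusion}

We determined, up to an absolute constant, the smallest disagreement that can be guaranteed in multidimensional consensus over scrambling topologies. The optimal rate is $1/2$ in each fixed dimension and $1/\sqrt2$ uniformly in the dimension and the number of agents. The upper bounds come from augmenting the state by test functions and selecting a point stably, and this method carries scalar rates over to vectors in every network model. Our results count communication steps only. We do not claim an efficient way to evaluate the quadratic rule, and we have not treated Byzantine faults. The optimal rate of memoryless protocols also remains open.

\appendix
\section{Lemmas}

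The first lemma collects standard facts of convex analysis (see \cite{rockafellar}). The second is a standard Gaussian estimate, which we prove in order to fix the constant.

\begin{lemma}\label{lem:convex}
Let $K\subset\R^d$ be finite and nonempty, and let $y\in\R^d$.

\noindent (a) $y\in\conv K$ if and only if $\ip{e}{y}\leq\max_{z\in K}\ip{e}{z}$ for every unit vector $e$.

\noindent (b) If $p$ is the point of $\conv K$ nearest to $y$, then $\ip{z-p}{y-p}\leq0$ for all $z\in K$.

\noindent (c) If $\Psi:\R^d\to\R$ and $\Psi-\frac12|\cdot|^2$ is convex, then $\Psi$ has a unique minimizer $y^*$, and $\Psi(y)\geq\Psi(y^*)+\frac12|y-y^*|^2$.
\end{lemma}

\begin{lemma}\label{lem:gauss}
Let $X\subset\R^d$ have at most $n$ points and diameter $D$. Let $\theta$ be a standard Gaussian vector, and let $\omega(\theta)=\osc_X\ip{\theta}{\cdot}$. Then $\Ex\,\omega(\theta)^2\leq D^2\min\{d,6\log_2n\}$.
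\end{lemma}

Proof: We may assume that $D>0$. The bound $D^2d$ follows from $\omega(\theta)\leq D|\theta|$. Next, $\omega(\theta)^2$ is the maximum of at most $n(n-1)/2$ variables $\ip{\theta}{z-z'}^2$. Each $\ip{\theta}{z-z'}$ is a centered normal variable of variance at most $D^2$, so $\Ex\exp(\ip{\theta}{z-z'}^2/(4D^2))\leq\sqrt2$. By Jensen's inequality,
\[
\exp\Big(\frac{\Ex\,\omega(\theta)^2}{4D^2}\Big)\leq\frac{n(n-1)}2\sqrt2\leq n^2 .
\]
Hence $\Ex\,\omega(\theta)^2\leq8D^2\ln n\leq6D^2\log_2n$.\eop

\end{document}
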